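\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}

\title{Revealing Verdicts One at a Time Gives the Minimax Rate\\
of Semantic Entropy Under Pair-Dependent Judge Errors}
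\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The semantic entropy of a language model is the entropy of the meanings of its answers, and it is observed
through a noisy judge that compares $n$ answers in pairs. For three meanings and a known judge with
pair-dependent errors of signal strength $\Delta$, Liu, Qiao, Zhang and Chen proved that the minimax squared risk
has order $(n^4\Delta^6)^{-1/3}$ on an explicit class of channels and an explicit range of weak signals. We give a
short, self-contained proof of their theorem, with the same hypotheses, the same estimator and the same
uniformity. The main step bounds the relative entropy between two verdict laws by the differences of their tree
functions. It follows from the chain rule and one recursion for derivatives of the log-likelihood ratio, and it
replaces both the paths of moving channels and the Fisher information inequality of the original proof. The same
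bound gives the five-vertex consistency threshold in a few lines and under weaker hypotheses. For the upper bound,
one induction based on Khintchine's inequality controls the tree statistics, and one limit argument proves the
cubic entropy modulus.
\end{abstract}

\section{Introduction}

Semantic entropy measures the uncertainty of a language model by sorting its sampled answers according to meaning
and taking the entropy of the resulting distribution \cite{kuhn,farquhar}. The sorting relies on a judge, which
says for each pair of answers whether they are equivalent and is sometimes wrong. In the model of Liu, Qiao, Zhang
and Chen \cite{source}, the $n$ answers have independent meanings drawn from a distribution $\theta$ on three
points, and the judge accepts a pair with meanings $a,b$ with probability $q+\Delta M_{ab}$. The channel
$(q,\Delta,M)$ is known and the target is the entropy of $\theta$.

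Put $\delta=n\Delta^2$ and $N_v=n\delta^{v-1}$, and suppose that $\delta$ is polynomially small in $n$. The minimax
squared risk has order $\min\{1,N_3^{-1/2}\}$ when $M$ is the identity \cite{rarity}, and order
$\min\{1,N_5^{-1/5}\}$ for almost every positive diagonal $M$ \cite{diagonal}. The main theorem of \cite{source}
gives the order $N_4^{-1/3}$ on a class $\cU$ of general symmetric matrices once $N_5$ exceeds a multiple of
$\log n$. On a subclass $\cU_4$ it gives the order $\min\{1,N_4^{-1/3}\}$ with no condition on $N_5$.

The hardest part of that theorem is the lower bound, which compares two mixtures over $3^n$ labelings. The proof
in \cite{source} joins the two laws by a path and bounds the Fisher information along it. The channel has to move
along the path, and the information bound takes ten steps, parts of which are taken from \cite{diagonal}. They
include an inclusion--exclusion over conditional expectations, a count of overlapping motifs and a
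complex-analytic remainder estimate. We prove the whole theorem without these tools (Table~\ref{tab:comparison}).
We use the definitions of \cite{source} but none of its lemmas, and the outside results that we quote are the
classical inequalities stated in Appendix~\ref{app:tools}.

\begin{table}[t]
\centering\small
\caption{The ingredients of the two proofs.}
\label{tab:comparison}
\begin{tabular}{@{}L{2.9cm}L{6.3cm}L{5.2cm}@{}}
\toprule
Step & in \cite{source} & here\\
\midrule
closeness of two laws & rotation path; Fisher information inequality for moving channels
 & chain rule and one recursion (Proposition~\ref{prop:kl})\\
five-vertex threshold & path through Gauss nodes; likelihood expansion; stopping time
 & the case $r=4$ of the same proposition\\
tree statistics & variance count; polynomial concentration with tensor norms; bounded differences
 & one moment bound (Lemma~\ref{lem:moments})\\
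entropy modulus & three local lemmas and a covering argument
 & one limit argument (Theorem~\ref{thm:modulus})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Why no path is needed.}
Reveal the verdicts one at a time. The two laws predict the next verdict differently, and the difference is
$\Delta$ times a first derivative of the log-likelihood ratio $f$, viewed as a function of the centered verdicts.
To bound a derivative of $f$ along the edges of a tree, set to zero every variable that touches the tree. The
meanings on the tree are then independent of all others, so the derivative is bounded by differences of tree
functions. Now restore these variables one at a time. There are $O(n)$ of them, each of size $O(\Delta)$ and
nearly centered, so together they contribute $O(\sqrt\delta)$ times a derivative along a tree with one more leaf.
Every derivative of fixed order is bounded, so we may stop after a fixed number of rounds.

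\paragraph{Techniques.}
The argument just described needs only Taylor's formula of second order and the orthogonality of martingale
differences. It is a discrete relative of a method for spin glasses \cite{absy}. For the upper bound we keep the
plan of \cite{source}, which combines accurate tree statistics with a cubic modulus for the entropy, and we shorten
both parts. After the answers are split into blocks, a tree statistic is a nested average of conditionally
independent terms. In the modulus, writing two nearby points through their midpoint and half-difference reduces
every degenerate case to one system of four equations.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=1pt]
\item A complete and shorter proof of the minimax theorem of \cite{source}.
\item A relative entropy bound for an arbitrary pair of distributions, in terms of their tree functions only.
\item The five-vertex threshold of \cite{source} for every pair with equal four-vertex tree functions and different
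entropies, with an exponent that does not depend on the pair.
\end{enumerate}
The risk bounds are assembled in the main text, and the appendix proves their ingredients in full.

\section{Setup}

The definitions in this section are those of \cite{source}.

\subsection{Model}

Let $\Theta_3$ be the closed simplex of distributions on $[3]=\{1,2,3\}$, and let
$H(\theta)=-\sum_a\theta_a\log\theta_a$. The meanings $Z_1,\dots,Z_n$ are i.i.d.\ with law $\theta\in\Theta_3$.
Conditionally on them the verdicts are independent, and
\[
 A_{ij}\sim\Bern(q+\Delta M_{Z_iZ_j}),\qquad 1\le i<j\le n .
\]
Here $M$ is a real symmetric $3\times3$ matrix and $\Delta>0$. The channel is \emph{valid} if $q$ and all the
numbers $q+\Delta M_{ab}$ lie in $[0,1]$. We write $P_\theta$ for the law of the verdicts and
\[
 \delta:=n\Delta^2,\qquad N_v:=n\delta^{v-1},\qquad
 R_n^*(M):=\inf_{\hH}\sup_{\theta\in\Theta_3}\E_\theta\big(\hH-H(\theta)\big)^2 ,
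\]
where $\hH$ may use the verdicts, the channel and independent randomness. Throughout, $U\ge1$ bounds the absolute
entries of all matrices $M$ under consideration. The letter $C$ denotes constants that may change from line to line
and never depend on $n$, $q$, $\Delta$ or $\theta$.

\subsection{Tree functions}

For a tree $T$ with at least two vertices let
\[
 F_T(\theta):=\sum_{z\in[3]^{V(T)}}\ \prod_{x\in V(T)}\theta_{z_x}\prod_{xy\in E(T)}M_{z_xz_y}.
\]
Let $\cT_v$ be the set of trees with $2$ to $v$ vertices, up to isomorphism, and put
\[
 F_{\le v}:=(F_T)_{T\in\cT_v},\qquad \cD_v(\theta,\theta'):=\max_{T\in\cT_v}|F_T(\theta)-F_T(\theta')| .
\]
The set $\cT_4$ consists of the edge $K_2$, the wedge $P_3$, the path $P_4$ and the star $K_{1,3}$, and $\cT_5$ has
three more members.

\subsection{The equitable point}

Suppose that $M$ is invertible and $\one^\top M^{-1}\one\neq0$. Put $c:=1/\one^\top M^{-1}\one$ and
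$\theta^*:=cM^{-1}\one$, so that $M\theta^*=c\one$. If $\theta^*$ has positive entries, let $u$ be its entrywise
square root, $D_u:=\mathrm{diag}(u)$ and $\tM:=D_uMD_u$. The symmetric matrix $\tM$ has the eigenvector $u$. Let
$\lambda_1,\lambda_2$ be its eigenvalues on $u^\perp$, and identify $x\in u^\perp$ with its coordinates $(x_1,x_2)$ in
a corresponding orthonormal eigenbasis. By Lemma~\ref{lem:expansion}, a tree on $v$ vertices has
\begin{equation}\label{eq:expansion}
 F_T(\theta^*+D_ux)=c^{v-1}+\kappa_{T,1}x_1^2+\kappa_{T,2}x_2^2+F_T^{(3)}(x)+(\text{terms of degree at least }4),
\end{equation}
where $F_T^{(3)}$ is a cubic form. The coefficients of the edge and the wedge form the matrix
\[
 J_*:=\begin{pmatrix}\kappa_{K_2,1}&\kappa_{K_2,2}\\ \kappa_{P_3,1}&\kappa_{P_3,2}\end{pmatrix}
 =\begin{pmatrix}\lambda_1&\lambda_2\\ \lambda_1^2+2c\lambda_1&\lambda_2^2+2c\lambda_2\end{pmatrix},
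 \qquad \det J_*=\lambda_1\lambda_2(\lambda_2-\lambda_1).
\]

\subsection{Conditions}

In (U1) and (U2), $T$ ranges over $\{P_4,K_{1,3}\}$. The vectors $\be_1,\be_2,\be_3$ are the vertices of $\Theta_3$.

\begin{description}[leftmargin=2.6em,itemsep=2pt]
\item[(N)] $M$ is invertible, $\one^\top M^{-1}\one\ne0$, the point $\theta^*$ is positive and not uniform, and
$\det J_*\ne0$.

\item[(F0)] Whenever $\{i,j,k\}=[3]$, the number $p_k:=(M_{jj}-M_{ij})/(M_{ii}-2M_{ij}+M_{jj})$ is defined and lies in
$(0,1)$. The point $f_k:=p_k\be_i+(1-p_k)\be_j$ then satisfies $(Mf_k)_i=(Mf_k)_j$.

\item[(U1)] Choose $\alpha_T,\beta_T$ so that $F_T-\alpha_TF_{K_2}-\beta_TF_{P_3}$ has no quadratic part in
\eqref{eq:expansion}, and write its cubic part as $\tF_T(x)=\sum_{j=0}^3\gamma_{T,j}x_1^{3-j}x_2^j$. Then
(i) the two forms $\tF_T$ have no common real zero other than $0$;
(ii) the two equations $\gamma_{T,0}X+\gamma_{T,2}Y=0$ have no common solution in $[0,\infty)^2\setminus\{0\}$;
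(iii) neither do the two equations $\gamma_{T,3}X+\gamma_{T,1}Y=0$.

\item[(U2)] For each $k$, use the coordinates $\theta=f_k+t(\be_i-\be_j)+y\big(\be_k-\frac12(\be_i+\be_j)\big)$. Let $J_k$
be the $2\times2$ matrix whose rows hold the coefficients of $(y,t^2)$ in $F_{K_2}$ and in $F_{P_3}$. Then
(i) $\det J_k\ne0$. Choose $\alpha'_T,\beta'_T$ so that $y$ and $t^2$ do not occur in
$F_T-\alpha'_TF_{K_2}-\beta'_TF_{P_3}$, and let $\psi^T_{11},\psi^T_{30}$ be its coefficients of $ty$ and $t^3$. Then
(ii) the two equations $\psi^T_{11}X+\psi^T_{30}Y=0$ have no common solution in $[0,\infty)^2\setminus\{0\}$.

\item[(U3)] On $\Theta_3\setminus\{\theta^*,f_1,f_2,f_3\}$ the differential of $F_{\le4}$ is injective on $\one^\perp$.

\item[(U4)] The map $F_{\le5}$ is one-to-one on $\Theta_3$.
\end{description}
The class $\Omega$ is defined by (N), and $\cU$ by all six conditions. The class $\cU_4$ consists of those $M\in\cU$ for
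which $F_{\le4}$ is already one-to-one on $\Theta_3$.

\section{Main results}

The following is Theorem~1 of \cite{source}. The estimator $\hH_n$ is the one of that paper, and it is recalled in
Section~\ref{sec:estimator}.

\begin{theorem}[minimax rate]\label{thm:main}
Fix $q_0\in(0,1/2]$, $\kappa\in(0,1)$ and a compact set $\cK\subset\cU$. There are positive constants $c_A$, $C_A$,
$C_{\log}$ and $n_A$, depending only on $(\cK,q_0,\kappa)$, such that the following holds for all $M\in\cK$, $n\ge n_A$,
$q\in[q_0,1-q_0]$ and $\Delta>0$ with $n\Delta^2\le n^{-\kappa}$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $N_5\ge C_{\log}\log n$, then
\[
 c_AN_4^{-1/3}\le R_n^*(M)\le\sup_{\theta\in\Theta_3}\E_\theta\big(\hH_n-H(\theta)\big)^2\le C_AN_4^{-1/3}.
\]
For large $n$, the two conditions on $\Delta$ are compatible exactly when $\kappa<1/4$.
\item If $\cK\subset\cU_4$, then with no condition on $N_5$,
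\[
 c_A\min\{1,N_4^{-1/3}\}\le R_n^*(M)\le\sup_{\theta\in\Theta_3}\E_\theta\big(\hH_n-H(\theta)\big)^2
 \le C_A\min\{1,N_4^{-1/3}\}.
\]
\end{enumerate}
\end{theorem}

The same argument yields Theorem~2 of \cite{source} in a stronger form.

\begin{theorem}[five-vertex threshold]\label{thm:threshold}
Let $\theta^0,\theta^1\in\Theta_3$ satisfy $\cD_4(\theta^0,\theta^1)=0$ and $\omega:=|H(\theta^0)-H(\theta^1)|>0$, and let
$q\in[q_0,1-q_0]$ with $q_0\in(0,1/2]$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is $C_1$, depending only on $(U,q_0)$, such that
$R_n^*(M)\ge\frac{\omega^2}{8}\exp(-C_1(N_5+\delta^2))$ whenever $\delta\le1$ and $U\Delta\le q_0/2$.
\item If $M\in\cU$ and $\kappa\in(0,1)$, there are positive $c_T,C_T,c_U$ such that for large $n$ and $\delta\le n^{-\kappa}$,
\[
 c_T\big(\min\{1,N_4^{-1/3}\}+e^{-C_1N_5}\big)\le R_n^*(M)\le C_T\big(\min\{1,N_4^{-1/3}\}+e^{-c_UN_5}\big).
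\]
\end{enumerate}
\end{theorem}

In \cite{source} both points must be interior and each vector $M\theta^i$ must have distinct entries. Part (a) is
proved there for $N_5=O(\log n)$, with an exponent that depends on the pair.

\section{The upper bound}

\subsection{Tree statistics}

Put $X_{ij}=X_{ji}:=(A_{ij}-q)/\Delta$. For a tree $T$, let $\hF_T$ be the average of
$\prod_{xy\in E(T)}X_{\varphi(x)\varphi(y)}$ over all injective maps $\varphi:V(T)\to[n]$. Since
$\E[X_{ij}\mid Z]=M_{Z_iZ_j}$ and distinct verdicts are conditionally independent, each product has mean $F_T(\theta)$.

\begin{lemma}[moments of tree statistics]\label{lem:moments}
Let the channel be valid, $\delta\le1$, and let $T\in\cT_5$ have $v$ vertices. There is $C$, depending only on $U$, such
that for all $\theta\in\Theta_3$ and $2\le p\le\log n$,
\[
 \|\hF_T-F_T(\theta)\|_p\le C\sqrt{p/N_v}.
\]
\end{lemma}

The case $p=2$ will give the rate, and large $p$ will give the tail bound. The proof is in Appendix~\ref{app:upper}.

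\subsection{The estimator}\label{sec:estimator}

With $\lambda:=\min\{1,\sqrt\delta\}$, let $\widehat\theta$ be any minimizer over $\vartheta\in\Theta_3$ of
\[
 \Phi(\vartheta):=\max\Big\{\max_{T\in\cT_4}|F_T(\vartheta)-\hF_T|,\ \
 \lambda\max_{T\in\cT_5\setminus\cT_4}|F_T(\vartheta)-\hF_T|\Big\},
\]
and let $\hH_n:=H(\widehat\theta)$. This is Algorithm~1 of \cite{source}.

\subsection{The cubic entropy modulus}

\begin{theorem}[cubic entropy modulus]\label{thm:modulus}
Let $\cK\subset\cU$ be compact. There are $\eta>0$ and $C$ such that
\[
 |H(\theta)-H(\theta')|^3\le C\,\cD_4(\theta,\theta')
\]
for all $M\in\cK$ and $\theta,\theta'\in\Theta_3$ with $\cD_5(\theta,\theta')\le\eta$. If $\cK\subset\cU_4$, the
restriction on $\cD_5$ can be dropped.
\end{theorem}

\paragraph{Proof idea.}
A sequence of counterexamples must collapse to one point, and by (U3) that point is $\theta^*$ or some $f_k$. After
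rescaling, the midpoint and the half-difference of the two distributions converge to a solution of four polynomial
equations. Conditions (U1) and (U2) exclude such a solution. Appendix~\ref{app:modulus} gives the proof.

\subsection{Upper bounds}

\begin{theorem}[upper bounds]\label{thm:upper}
Let $\cK\subset\cU$ be compact. There are $c_U,C_U>0$, depending only on $\cK$, such that for every valid channel with
$M\in\cK$, $n\ge8$ and $\delta\le1$, and every $\theta\in\Theta_3$,
\[
 \E_\theta\big(\hH_n-H(\theta)\big)^2\le C_U\big(N_4^{-1/3}+e^{-c_UN_5}\big).
\]
If $\cK\subset\cU_4$, the second term can be omitted.
\end{theorem}

\begin{proof}
We have $\lambda=\sqrt\delta$, $\delta/N_5=1/N_4$ and $N_v\ge N_4$ for $v\le4$. So Lemma~\ref{lem:moments} gives
$\|\Phi(\theta)\|_p\le C_0\sqrt{p/N_4}$ for $2\le p\le\log n$ and a constant $C_0$. Since
$\Phi(\widehat\theta)\le\Phi(\theta)$, the triangle inequality gives
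\[
 \cD_4(\widehat\theta,\theta)\le2\Phi(\theta),\qquad \cD_5(\widehat\theta,\theta)\le2\Phi(\theta)/\sqrt\delta .
\]
Whenever Theorem~\ref{thm:modulus} applies to $(\widehat\theta,\theta)$, the squared error is at most
$C\Phi(\theta)^{2/3}$, and $\E\Phi(\theta)^{2/3}\le\|\Phi(\theta)\|_2^{2/3}\le CN_4^{-1/3}$. For $\cK\subset\cU_4$ it always
applies, which proves the last statement.

In general it applies outside the event $\{2\Phi(\theta)>\eta\sqrt\delta\}$. Let $c_U:=(\eta/(2eC_0))^2$ and
$p:=\min\{c_UN_5,\log n\}$. If $p\ge2$, Markov's inequality bounds the probability of this event by
$(2C_0\eta^{-1}\sqrt{p/N_5})^p\le e^{-p}$. So for every value of $p$ the probability is at most
$e^{2-p}\le e^2(e^{-c_UN_5}+1/n)$. The squared error never exceeds $(\log3)^2$, and $1/n\le N_4^{-1/3}$ because
$N_4\le n$.
\end{proof}

\section{The lower bound}

\paragraph{Two points.}
As in \cite{source}, we use two points on opposite sides of $\theta^*$ with equal edge and wedge functions. We obtain
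them as the points at times $s$ and $-s$ of one smooth curve through $\theta^*$.

\begin{lemma}[two points]\label{lem:points}
Let $\cK\subset\Omega$ be compact and $r\ge2$. There are $s_0,c_0,C>0$ such that for every $M\in\cK$ and $0<s\le s_0$
there are $\theta_+,\theta_-\in\Theta_3$ with
\[
 \cD_3(\theta_+,\theta_-)=0,\qquad \cD_r(\theta_+,\theta_-)\le Cs^3,\qquad |H(\theta_+)-H(\theta_-)|\ge c_0s .
\]
\end{lemma}

\paragraph{Information between two laws.}
The next bound does the work of both paths and of the information inequality in \cite{source}. It puts no
nondegeneracy condition on $M$ or on the two distributions.

\begin{proposition}[relative entropy]\label{prop:kl}
Let $r\ge2$ be an integer and $q_0\in(0,1/2]$. There is $C$, depending only on $(r,U,q_0)$, such that whenever
$q\in[q_0,1-q_0]$, $U\Delta\le q_0/2$ and $\delta\le1$, all $\theta,\theta'\in\Theta_3$ satisfy
\[
 \KL(P_\theta\,\|\,P_{\theta'})\le C\Big(\sum_{v=2}^rN_v\,\cD_v(\theta,\theta')^2+N_{r+1}+\delta^2\Big).
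\]
\end{proposition}

The term with index $v$ matches the accuracy $N_v^{-1/2}$ of the tree statistics on $v$ vertices. The term $N_{r+1}$
accounts for larger trees, and $\delta^2$ for cycles and repeated edges. Lemma~\ref{lem:points} and
Proposition~\ref{prop:kl} are proved in Appendix~\ref{app:lower}.

\begin{theorem}[lower bound]\label{thm:lower}
Let $\cK\subset\Omega$ be compact, $q_0\in(0,1/2]$ and $\kappa\in(0,1)$. There is $c_L>0$, depending only on these, such
that $R_n^*(M)\ge c_L\min\{1,N_4^{-1/3}\}$ for all $M\in\cK$, $n\ge(2U/q_0)^2$, $q\in[q_0,1-q_0]$ and
$\delta\le n^{-\kappa}$.
\end{theorem}

\begin{proof}
We have $U\Delta\le U/\sqrt n\le q_0/2$. Take $r:=\lceil1/\kappa\rceil$, so that $N_{r+1}=n\delta^r\le1$, and take the points
of Lemma~\ref{lem:points} with $s:=s_0\min\{1,N_4^{-1/6}\}$. In Proposition~\ref{prop:kl} the terms with $v\le3$ vanish,
and each term with $v\ge4$ is at most $CN_4s^6\le C$. Hence $\KL(P_{\theta_+}\|P_{\theta_-})\le C$, and the two-point
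bound \eqref{eq:twopoint} gives $R_n^*(M)\ge c_0^2s^2e^{-C}/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_{\log}:=1/(3c_U)$ and $n_A:=\max\{8,(2U/q_0)^2,e^{1/C_{\log}}\}$. The channel is then valid, and
Theorems~\ref{thm:upper} and~\ref{thm:lower} apply. Together with the trivial bound $(\log3)^2$ on the risk they give
(b). In (a) we have $N_4\ge N_5\ge1$ and $e^{-c_UN_5}\le n^{-1/3}\le N_4^{-1/3}$, so they give (a) as well. The
conditions on $\Delta$ in (a) say that $C_{\log}n^{-1}\log n\le\delta^4\le n^{-4\kappa}$, which is possible for large $n$
exactly when $4\kappa<1$.
\end{proof}

\section{The five-vertex threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Proposition~\ref{prop:kl} with $r=4$ gives $\KL(P_{\theta^0}\|P_{\theta^1})\le C_1(N_5+\delta^2)$, and
\eqref{eq:twopoint} gives (a). The lower bound in (b) is the average of (a) and Theorem~\ref{thm:lower}. The upper
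bound is Theorem~\ref{thm:upper} if $N_4\ge1$, and is trivial otherwise.
\end{proof}

\section{Related work}

\paragraph{Semantic entropy and its minimax theory.}
The closest work is \cite{source}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. The
theorem, the classes, the estimator, the cubic modulus and the choice of a corrected reflection as the hard pair are
all due to that paper. So are the two rescalings and the leaf-removal identities that we use in
Appendices~\ref{app:tools} and~\ref{app:modulus}. Its information inequality descends from the analyses of homogeneous
and diagonal channels \cite{rarity,diagonal}, and it is used again for judges with answer-level propensities
\cite{propensity}. From \cite{source,diagonal} we take the normalized edge variables, and the observation that the
Taylor coefficients of the log-likelihood at zero are polynomials in subgraph functions. Those papers expand around
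zero in all variables at once and must then control the remainder. We expand only in the variables that touch the
current tree, and the remainder is again a derivative of the same kind.

\paragraph{Spin glasses.}
Removing a site and then restoring its couplings is the cavity method. Adhikari, Brennecke, von Soosten and Yau
\cite{absy} restore the couplings of one spin of the Sherrington--Kirkpatrick model gradually, and use It\^o's formula
to relate each correlation function to higher ones. Lemma~\ref{lem:switch} is a discrete form of that idea. We apply
it to the difference of two log-partition functions, so that the initial value at each level is a difference of tree
functions.

\paragraph{Testing between latent-variable graphs.}
Revealing a random graph in stages and comparing the conditional laws is an established way to bound divergences, for
example for random geometric graphs \cite{bbn,lmsy}. Cumulants indexed by multigraphs appear in the low-degree bounds
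of Schramm and Wein \cite{sw}, and low-degree bounds for testing between two planted models are proved in
\cite{rush,skeja}. These restrict the degree of the test, while Proposition~\ref{prop:kl} applies to every test.

\paragraph{Concentration of subgraph counts.}
The tail bound in \cite{source} rests on the inequality of Adamczak and Wolff \cite{aw} for polynomials of independent
variables. For trees and moments of order at most $\log n$, Khintchine's inequality is enough. The reduction to
disjoint blocks is a version of Hoeffding's averaging device for U-statistics \cite{hoeffding}.

\section{Conclusion}

Between two weak-signal verdict laws, the relative entropy is controlled by the differences of their tree functions.
A minimax lower bound therefore needs only two distributions whose tree functions are close. For pair-dependent judges,
a reflected pair near the equitable point gives the rate $N_4^{-1/3}$, and a pair with equal four-vertex tree functions
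gives the term $e^{-\Theta(N_5)}$.

\paragraph{Limitations.}
The constant in Proposition~\ref{prop:kl} depends on $r$, so the lower bound of order $N_4^{-1/3}$ is confined to
polynomial windows, as in \cite{source}. We do not revisit the results of that paper on the size of the classes, on
equal diagonal entries or on the grid version of the estimator. None of them is part of Theorem~\ref{thm:main} or is
used in its proof.

\paragraph{Outlook.}
The proof of Proposition~\ref{prop:kl} uses neither that there are three meanings nor that the two laws share the matrix
$M$. It is therefore available for any number of meanings and for judges whose matrix is unknown.

\begin{thebibliography}{99}\small
\bibitem{aw} R. Adamczak and P. Wolff. Concentration inequalities for non-Lipschitz functions with bounded derivatives
of higher order. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{absy} A. Adhikari, C. Brennecke, P. von Soosten and H.-T. Yau. Dynamical approach to the TAP equations for the
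Sherrington--Kirkpatrick model. arXiv:2102.10178, 2021.
\bibitem{bbn} M. Brennan, G. Bresler and D. Nagaraj. Phase transitions for detecting latent geometry in random graphs.
\emph{Probab. Theory Related Fields} 178, 2020.
\bibitem{farquhar} S. Farquhar, J. Kossen, L. Kuhn and Y. Gal. Detecting hallucinations in large language models using
semantic entropy. \emph{Nature} 630, 2024.
\bibitem{haagerup} U. Haagerup. The best constants in the Khintchine inequality. \emph{Studia Math.} 70, 1981.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist.
Assoc.} 58, 1963.
\bibitem{kuhn} L. Kuhn, Y. Gal and S. Farquhar. Semantic uncertainty: linguistic invariances for uncertainty estimation
in natural language generation. \emph{ICLR}, 2023.
\bibitem{lt} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
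\bibitem{source} J. Liu, D. Qiao, Y. Zhang and X. Chen. Pair-dependent judge errors change the minimax rate of semantic
entropy. arXiv:2610.39196, 2026.
\bibitem{propensity} J. Liu, D. Qiao, Y. Zhang and X. Chen. Minimax estimation of semantic entropy under additive
answer-level judge propensities. arXiv:2612.07448, 2026.
\bibitem{lmsy} S. Liu, S. Mohanty, T. Schramm and E. Yang. Testing thresholds for high-dimensional sparse random
geometric graphs. \emph{STOC}, 2022.
\bibitem{rush} C. Rush, F. Skerman, A. S. Wein and D. Yang. Is it easier to count communities than find them?
arXiv:2212.10872, 2022.
\bibitem{sw} T. Schramm and A. S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann.
Statist.} 50, 2022.
\bibitem{skeja} A. Skeja, D. Guti\'errez Espinoza, F. Skerman and A. S. Wein. Sharp low-degree thresholds for
planted-vs-planted testing. arXiv:2606.05266, 2026.
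\bibitem{tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{rarity} X. Yu and J. Liu. Rarity determines minimax rates of semantic entropy from weak pairwise judgments with
a known channel. arXiv:2610.17971, 2026.
\bibitem{diagonal} X. Yu and J. Liu. Meaning-dependent judge sensitivity changes the minimax rate of semantic entropy.
arXiv:2611.41161, 2026.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Tools and tree-function identities}\label{app:tools}

\subsection{Two general tools}

Let $Y_1,\dots,Y_m$ be independent, let $\sigma_i$ be independent uniform signs, and let $p\ge2$. Symmetrization
\cite[Lemma~6.3]{lt} gives $\|\sum_i(Y_i-\E Y_i)\|_p\le2\|\sum_i\sigma_iY_i\|_p$. Khintchine's inequality
\cite{haagerup} gives $\|\sum_i\sigma_ia_i\|_p\le\sqrt p\,(\sum_ia_i^2)^{1/2}$ for real $a_i$. Hence
\begin{equation}\label{eq:khintchine}
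 \Big\|\frac1m\sum_i(Y_i-\E Y_i)\Big\|_p\le2\sqrt{\frac pm}\,\Big\|\Big(\frac1m\sum_iY_i^2\Big)^{1/2}\Big\|_p
 \le2\sqrt{\frac pm}\,\max_i\|Y_i\|_p .
\end{equation}

The Bretagnolle--Huber inequality \cite[Lemma~2.6]{tsybakov} states that
$\sum_A\min\{P(A),P'(A)\}\ge\frac12e^{-\KL(P\|P')}$ for laws $P,P'$ on a finite set. For every real $h$ we have
$(h-H(\theta))^2+(h-H(\theta'))^2\ge\frac12(H(\theta)-H(\theta'))^2$. Adding the risks of an estimator at $\theta$ and at
$\theta'$, and keeping only the mass $\min\{P_\theta,P_{\theta'}\}$, therefore gives
\begin{equation}\label{eq:twopoint}
 R_n^*(M)\ge\tfrac18\big(H(\theta)-H(\theta')\big)^2\exp\big(-\KL(P_\theta\|P_{\theta'})\big).
\end{equation}

\subsection{Tree functions at the equitable points}

\begin{lemma}[expansion]\label{lem:expansion}
Under (N), equation \eqref{eq:expansion} holds with $\kappa_{T,i}=\sum c^{v-1-d}\lambda_i^{d}$, where the sum is over
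unordered pairs of distinct vertices of $T$ and $d$ is their distance. Under (F0), in the coordinates of (U2), the
coefficient of $t$ in every $F_T$ is zero.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta_3$ and $h\in\one^\perp$ be supported in a set $S\subseteq[3]$ on which $M\theta$ takes a constant value
$b$. Expanding $F_T(\theta+h)$ gives one term for each $B\subseteq V(T)$, with weight $h$ on the vertices of $B$ and weight
$\theta$ on the others. Only labels in $S$ occur, so summing over the label of a leaf outside $B$ deletes that leaf and
produces a factor $b$. Repeat this as long as possible. The term for $B=\emptyset$ is $b^{v-1}$, and each term with
$|B|=1$ is $b^{v-1}\sum_ah_a=0$. Taking $\theta=f_k$ and $h=t(\be_i-\be_j)$ proves the second statement.

For $\theta=\theta^*$ and $h=D_ux$, a set $B$ of two vertices at distance $d$ leaves the path between them. Its term is
$c^{v-1-d}h^\top M(D_u^2M)^{d-1}h=c^{v-1-d}x^\top\tM^dx=c^{v-1-d}(\lambda_1^dx_1^2+\lambda_2^dx_2^2)$.
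\end{proof}

The edge and wedge functions have degrees two and three. So, under (N),
\begin{equation}\label{eq:squares}
 J_*^{-1}\begin{pmatrix}F_{K_2}(\theta^*+D_ux)-c\\F_{P_3}(\theta^*+D_ux)-c^2\end{pmatrix}
 =\begin{pmatrix}x_1^2\\x_2^2\end{pmatrix}+\Psi(x)
\end{equation}
for a pair $\Psi$ of cubic forms. Since $\lambda_1\ne\lambda_2$, the eigenbasis can be chosen smoothly in $M$ near any
point of the open set $\Omega$. The quantities $\theta^*$, $J_*$, $\alpha_T$, $\beta_T$ and all coefficients in
\eqref{eq:expansion} and \eqref{eq:squares} are then smooth in $M$. The points $f_k$ and the coefficients in (U2) are
rational in $M$.

\section{The cubic entropy modulus}\label{app:modulus}

We prove Theorem~\ref{thm:modulus}. Write $\Delta H:=H(\theta)-H(\theta')$. If the theorem fails, there is a sequence of
triples $(M,\theta,\theta')$ with $M\in\cK$ and $\Delta H\ne0$ along which
\begin{equation}\label{eq:contra}
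 \cD_4(\theta,\theta')=o(|\Delta H|^3),
\end{equation}
and along which also $\cD_5(\theta,\theta')\to0$ in the case of the first statement. We suppress the index. Pass to a
subsequence on which $M\to\bar M\in\cK$ and both points converge. Their limits coincide, by (U4) for the first statement,
and by \eqref{eq:contra} and the injectivity of $F_{\le4}$ for the second. Call the common limit $\bar\theta$.

The function $\phi(a)=-a\log a$ is Lipschitz away from $0$. On all of $[0,1]$ it satisfies
$|\phi(a)-\phi(a')|\le|a-a'|^{1/2}$, by Cauchy--Schwarz and $\int_0^1\phi'^2=1$.

\emph{Regular points.} Suppose that $\bar\theta$ is none of the points $\theta^*,f_1,f_2,f_3$ of $\bar M$. Then
$F_{\le4}(\theta)-F_{\le4}(\theta')=(\bar D+o(1))(\theta-\theta')$, where $\bar D$ is the differential at
$(\bar M,\bar\theta)$, which is injective on $\one^\perp$ by (U3). So $|\Delta H|^2\le C|\theta-\theta'|\le C\cD_4$, which
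contradicts \eqref{eq:contra}.

\emph{Coordinates at the other points.} If $\bar\theta=\theta^*(\bar M)$, let $(x_1,x_2)$ be the eigencoordinates of $M$ and
put $w:=1$. If $\bar\theta=f_k(\bar M)$, let $(x_1,x_2):=(t,y)$ be the coordinates of (U2) for $M$ and put $w:=2$. Give the
monomial $x_1^ax_2^b$ the weight $a+wb$. Apply $J_*^{-1}$ or $J_k^{-1}$ to the edge and wedge functions, form the two
combinations in (U1) or (U2), and drop the constant terms. This gives polynomials $G_1,\dots,G_4$. By
Lemma~\ref{lem:expansion}, each $G_i$ is a polynomial $P_i$, homogeneous of some weight $k_i\le3$, plus terms of higher
weight, where
\[
 (P_1,\dots,P_4)=
 \begin{cases}
 \big(x_1^2,\ x_2^2,\ \tF_{P_4}(x),\ \tF_{K_{1,3}}(x)\big)&\text{if }w=1,\\[2pt]
 \big(x_2,\ x_1^2,\ \psi^{P_4}_{11}x_1x_2+\psi^{P_4}_{30}x_1^3,\ \psi^{K_{1,3}}_{11}x_1x_2+\psi^{K_{1,3}}_{30}x_1^3\big)
 &\text{if }w=2.
 \end{cases}
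\]
All coefficients converge to those for $\bar M$, and the values of each $G_i$ at $\theta$ and $\theta'$ differ by
$O(\cD_4)$.

\emph{Scaling.} Let $s$ be the largest of the numbers $|x_1|$ and $|x_2|^{1/w}$ at the two points, so that $0<s\to0$. The
two rescaled points $(x_1/s,x_2/s^w)$ lie in $[-1,1]^2$, and at least one is on its boundary. Write them as
$z\pm\tau h$ with $|h|=1$ and $0<\tau\le\sqrt2$, and pass to a subsequence on which $(z,\tau,h)$ converges. In the limit
$(z,\tau)\ne0$, and $z_2\ge0$ if $w=2$.

Every coordinate of $\theta-\theta'$ is $O(s\tau)$. The only coordinate of $\theta$ that can approach zero is $\theta_k=x_2$
in the case $w=2$, and it changes by at most $2s^2\tau$. Hence $|\Delta H|=O(s\sqrt\tau)$, and \eqref{eq:contra} gives
$\cD_4=o(s^3\tau)$.

Each $P_i$ has ordinary degree at most three. If $P_i^{(3)}$ is its ordinary cubic part, then
$P_i(z+\tau h)-P_i(z-\tau h)=2\tau\big(DP_i(z)h+\tau^2P_i^{(3)}(h)\big)$. The terms of higher weight carry an extra factor $s$
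and are Lipschitz on the square. So the values of $G_i$ at the two points differ by
\[
 2\tau s^{k_i}\big(DP_i(z)h+\tau^2P_i^{(3)}(h)+O(s)\big).
\]
This difference is $o(s^3\tau)$ and $k_i\le3$. Therefore the limits satisfy, with the coefficients of $\bar M$,
\begin{equation}\label{eq:limit}
 DP_i(z)h+\tau^2P_i^{(3)}(h)=0,\qquad i=1,\dots,4 .
\end{equation}

\emph{The equitable point.} For $w=1$ the first two equations say that $z_1h_1=z_2h_2=0$.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item If $h_1h_2\ne0$, then $z=0$ and $\tau>0$, so both forms $\tF_T$ vanish at $h$. This contradicts (U1)(i).
\item If $h_2=0$, then $z_1=0$, and the last two equations are $\gamma_{T,0}\tau^2+\gamma_{T,2}z_2^2=0$. This contradicts
(U1)(ii).
\item If $h_1=0$, then $z_2=0$, and they are $\gamma_{T,3}\tau^2+\gamma_{T,1}z_1^2=0$. This contradicts (U1)(iii).
\end{itemize}

\emph{The faces.} For $w=2$ the first two equations of \eqref{eq:limit} give $h_2=0$ and then $z_1=0$. The last two are
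$\psi^T_{11}z_2+\psi^T_{30}\tau^2=0$ with $z_2\ge0$ and $(z_2,\tau)\ne0$. This contradicts (U2)(ii). \qed

\section{The upper bound}\label{app:upper}

We prove Lemma~\ref{lem:moments}.

\emph{Blocks.} Let $m:=\lfloor n/v\rfloor\ge n/10$. Assign to the vertices $x$ of $T$ disjoint blocks $B_x\subset[n]$ of size
$m$. Let $W$ be the average of $\prod_{xy\in E(T)}X_{\varphi(x)\varphi(y)}$ over the $m^v$ maps with $\varphi(x)\in B_x$ for
all $x$. The law of $W$ does not depend on the blocks, $\E W=F_T(\theta)$, and $\hF_T$ is the average of $W$ over all choices
of blocks. By Minkowski's inequality it suffices to bound $\|W-\E W\|_p$.

\emph{Summing from the leaves.} Root $T$ at a vertex $o$, and let $k_x$ be the number of proper descendants of $x$. Below,
$y$ ranges over the children of $x$, so that $k_x=\sum_y(k_y+1)$, and empty products equal $1$. For $i\in B_x$ and $a\in[3]$
define
\[
 h_x(i):=\prod_y\Big(\frac1m\sum_{j\in B_y}X_{ij}h_y(j)\Big),\quad
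 Q_x:=\Big(\frac1m\sum_{i\in B_x}h_x(i)^2\Big)^{1/2},\quad
 \pi_x(a):=\frac1m\sum_{i\in B_x}h_x(i)\one\{Z_i=a\}.
\]
We show by induction from the leaves that
\begin{equation}\label{eq:induction}
 \|Q_x\|_p\le C\delta^{-k_x/2},\qquad \|\pi_x(a)-\E\pi_x(a)\|_p\le C\sqrt{p/n}\;\delta^{-k_x/2}.
\end{equation}
This proves the lemma, because $W=\sum_a\pi_o(a)$ and $n\delta^{k_o}=N_v$.

Let $\cF_x$ be generated by the meanings and verdicts within the union of the blocks of the proper descendants of $x$. Given
$\cF_x$, the pairs $(Z_i,h_x(i))$, $i\in B_x$, are i.i.d. The variables $(Q_y,\pi_y)$ are $\cF_x$-measurable. They are
independent for different children $y$, since they involve disjoint sets of answers.

\emph{The first bound.} Given $\cF_x$ and $Z_i$, the $X_{ij}$ are independent, with $|X_{ij}|\le1/\Delta$ and means
$M_{Z_iZ_j}$. So the factors of $h_x(i)$ are conditionally independent, and the factor of $y$ has conditional mean
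$(M\pi_y)_{Z_i}$, which is at most $UQ_y$ in absolute value. By \eqref{eq:khintchine}, for $t\ge2$ its conditional $L^t$ norm
is at most
\[
 \big(U+2\sqrt{t/(m\Delta^2)}\big)Q_y\le C\sqrt{t/\delta}\;Q_y .
\]
There are at most four children. Given $\cF_x$, we therefore have $\|h_x(i)\|_t\le Ct^2\Sigma_x$ with
$\Sigma_x:=\prod_y(Q_y/\sqrt\delta)$. Still given $\cF_x$, apply \eqref{eq:khintchine} to $Y_i=h_x(i)^2$:
\[
 \|Q_x\|_p^2\le\|Q_x^2\|_p\le\|h_x(i)\|_2^2+2\sqrt{p/m}\,\|h_x(i)\|_{2p}^2
 \le C\big(1+p^{9/2}n^{-1/2}\big)\Sigma_x^2\le C\Sigma_x^2,
\]
where the last step uses $p\le\log n$. Removing the conditioning and using the independence of the $Q_y$, we obtain
$\|Q_x\|_p\le C\prod_y\delta^{-1/2}\|Q_y\|_p\le C\delta^{-k_x/2}$.

\emph{The second bound.} Apply the first inequality of \eqref{eq:khintchine}, given $\cF_x$, to $Y_i=h_x(i)\one\{Z_i=a\}$, and
then remove the conditioning. This gives
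\[
 \big\|\pi_x(a)-\E[\pi_x(a)\mid\cF_x]\big\|_p\le2\sqrt{p/m}\,\|Q_x\|_p\le C\sqrt{p/n}\;\delta^{-k_x/2}.
\]
It remains to center $\E[\pi_x(a)\mid\cF_x]=\theta_a\prod_y(M\pi_y)_a$. The factors are independent. The mean of each is an
average of products of at most four entries of $M$, so it is bounded by $U^4$. By induction, the factor of $y$ differs from
its mean by at most $C\sqrt{p/n}\,\delta^{-k_y/2}$ in $L^p$. Write each factor as its mean plus its deviation and expand.
Every term other than the product of the means contains at least one deviation. Since $p\le n$ and $\delta\le1$, its $L^p$
norm is at most $C\sqrt{p/n}\,\delta^{-k_x/2}$. This proves \eqref{eq:induction}. \qed

\section{The lower bound}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:points}}

Fix $M\in\Omega$. The derivative of $H$ at $\theta^*$ in a direction $h\in\one^\perp$ is $-\sum_ah_a\log\theta_a^*$. This linear
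form is nonzero because $\theta^*$ is not uniform. So it does not vanish at $D_u\zeta_0$ for at least one
$\zeta_0\in\{(1,1),(1,-1)\}$. With $\Psi$ from \eqref{eq:squares}, consider the equation
\[
 (\zeta_1^2,\zeta_2^2)^\top+s\Psi(\zeta)=(1,1)^\top .
\]
At $s=0$ it has the solution $\zeta_0$, with invertible Jacobian $\mathrm{diag}(2,\pm2)$. The implicit function theorem gives
a smooth solution $\zeta(s)$ for small $s$ of either sign, with $\zeta(0)=\zeta_0$. Let $\theta(s):=\theta^*+sD_u\zeta(s)$,
which lies in $\Theta_3$ for small $|s|$, and let $\theta_\pm:=\theta(\pm s)$.

At $x=s\zeta(s)$ the right side of \eqref{eq:squares} equals $(s^2,s^2)^\top$, which is even in $s$. Hence
$\cD_3(\theta_+,\theta_-)=0$. For every smooth function $g$ we have $g(s)-g(-s)=2sg'(0)+O(s^3)$. For $g(s)=F_T(\theta(s))$,
equation \eqref{eq:expansion} gives $g'(0)=0$, and so $\cD_r(\theta_+,\theta_-)=O(s^3)$. For $g(s)=H(\theta(s))$ we have
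$g'(0)\ne0$ by the choice of $\zeta_0$, which gives the entropy gap.

The solution $\zeta$ is smooth jointly in $s$ and the matrix. So one choice of constants works on a neighborhood of $M$, and
finitely many such neighborhoods cover $\cK$. \qed

\subsection{Proof of Proposition~\ref{prop:kl}}

Fix $\theta,\theta'$ and write $\cD_v:=\cD_v(\theta,\theta')$. Let $E$ be the set of pairs in $[n]$, and for $e=\{i,j\}$ put
$M_e:=M_{Z_iZ_j}$. Let $\rho:=\Delta/q_0$, so that $U\rho\le1/2$. On the cube $[-\rho,\rho]^E$ define
\[
 \cL_\theta(x):=\E_\theta\prod_{e\in E}(1+x_eM_e),\qquad f:=\log\cL_\theta-\log\cL_{\theta'},
\]
where the expectation is over the meanings. Every factor lies in $[1/2,3/2]$. For a multiset $\Gamma$ of pairs, let
$\partial^\Gamma$ be the product of the derivatives $\partial_e=\partial/\partial x_e$ over $e\in\Gamma$.

\begin{lemma}[derivatives]\label{lem:derivatives}
Let $\Gamma$ have $k\ge1$ elements, counted with multiplicity. There is $C$, depending only on $(k,U)$, such that:
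\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt]
\item $|\partial^\Gamma f|\le C$ on the cube;
\item if the distinct pairs of $\Gamma$ form a tree on a set $V$ of $v$ answers, and $x_e=0$ for every pair $e$ that meets $V$,
then $|\partial^\Gamma f(x)|\le C\cD_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain rule, $\partial^\Gamma\log\cL_\theta$ is a polynomial in the ratios $\partial^B\cL_\theta/\cL_\theta$, where $B$ runs
over the nonempty sub-multisets of $\Gamma$. The polynomial does not depend on $\theta$, and its degree and coefficients are
bounded in terms of $k$. Since $\cL_\theta$ is multilinear, $\partial^B\cL_\theta=0$ if $B$ repeats a pair. Otherwise
\[
 \partial^B\cL_\theta(x)=\E_\theta\Big[\prod_{e\in B}M_e\prod_{e\notin B}(1+x_eM_e)\Big],
\]
so the ratio is at most $(2U)^{|B|}$ in absolute value. This proves (i).

In (ii) the first product involves only meanings in $V$, and the second only meanings outside $V$. By independence the ratio
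equals $\E_\theta\prod_{e\in B}M_e$, which is the product of $F_T(\theta)$ over the components $T$ of the forest $B$. So
$\partial^\Gamma f(x)$ is the difference of the values of one polynomial at the bounded vectors $F_{\le v}(\theta)$ and
$F_{\le v}(\theta')$, and (ii) follows.
\end{proof}

Call a random vector $\xi$ in the cube \emph{nearly centered} if its coordinates are independent and $|\E\xi_e|\le U\rho^2$ for
all $e$. Multiplying coordinates by constants in $[0,1]$ preserves this property. For a smooth function $g$ on the cube let
\[
 \|g\|_*:=\sup\big\{\|g(\xi)\|_2:\ \xi\text{ nearly centered}\big\}.
\]
For $S\subseteq E$, let $g^S(x)$ be the value of $g$ after the coordinates of $x$ in $S$ have been set to zero.

\begin{lemma}[restoring variables]\label{lem:switch}
For every smooth $g$ and every $S\subseteq E$,
\[
 \|g-g^S\|_*\le\rho\Big(\sum_{e\in S}\|\partial_eg\|_*^2\Big)^{1/2}
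 +\rho^2\sum_{e\in S}\big(U\|\partial_eg\|_*+\|\partial_e^2g\|_*\big).
\]
\end{lemma}

\begin{proof}
Order $S$, and let $\xi$ be nearly centered. For $e\in S$ and $t\in[0,1]$, obtain $\xi^{e,t}$ from $\xi$ by multiplying the
coordinate $e$ by $t$ and setting the later coordinates in $S$ to zero. Each $\xi^{e,t}$ is nearly centered. The difference
$g(\xi)-g^S(\xi)$ telescopes into $\sum_{e\in S}(g(\xi^{e,1})-g(\xi^{e,0}))$, which by Taylor's formula equals
\[
 \sum_{e\in S}(\xi_e-\E\xi_e)\,\partial_eg(\xi^{e,0})
 +\sum_{e\in S}\Big((\E\xi_e)\,\partial_eg(\xi^{e,0})+\xi_e^2\int_0^1(1-t)\,\partial_e^2g(\xi^{e,t})\,dt\Big).
\]
The terms of the first sum are orthogonal in $L^2$, because $\xi_e$ is independent of $\xi^{e,0}$ and of all earlier terms.
Also $\mathrm{Var}(\xi_e)\le\rho^2$. This gives the first term of the bound, and Minkowski's inequality applied to the second
sum gives the other.
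\end{proof}

\emph{The recursion.} Let $a_v$ be the maximum of $\|\partial^\Gamma f\|_*$ over all multisets $\Gamma$ whose distinct pairs form
a tree on $v$ answers and have multiplicity one or two. Put $a_v:=0$ for $v>n$. Take such a $\Gamma$, with vertex set $V$ and
$2\le v\le r$. Let $g:=\partial^\Gamma f$, and let $S$ be the set of all pairs that meet $V$. By
Lemma~\ref{lem:derivatives}(ii), $|g^S|\le C\cD_v$. The pairs $e\in S$ are of two kinds.
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item At most $v^2$ of them lie inside $V$. For these, $\|\partial_eg\|_*$ and $\|\partial_e^2g\|_*$ are at most $C$, by
Lemma~\ref{lem:derivatives}(i).
\item At most $vn$ of them have exactly one end in $V$. Such a pair attaches a new leaf to the tree, so $\|\partial_eg\|_*$ and
$\|\partial_e^2g\|_*$ are at most $a_{v+1}$.
\end{itemize}
Since $n\rho^2=\delta/q_0^2$ and $\delta\le1$, Lemma~\ref{lem:switch} gives
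\begin{equation}\label{eq:recursion}
 a_v\le C\big(\cD_v+\Delta+\sqrt\delta\,a_{v+1}\big),\qquad 2\le v\le r .
\end{equation}
By Lemma~\ref{lem:derivatives}(i), $a_{r+1}\le C$. Iterating \eqref{eq:recursion} and squaring, we obtain
\begin{equation}\label{eq:a2}
 a_2^2\le C\Big(\sum_{v=2}^r\delta^{v-2}\cD_v^2+\delta^{r-1}+\Delta^2\Big).
\end{equation}

\emph{The chain rule.} Let $\eps_e:=\Delta(A_e-q)/(q(1-q))$. Given the meanings, the $\eps_e$ are independent, $|\eps_e|\le\rho$,
and $|\E[\eps_e\mid Z]|=\Delta^2|M_e|/(q(1-q))\le U\rho^2$. So $\eps$ is nearly centered conditionally on $Z$. Checking the two
values of $A_e$ shows that its conditional likelihood ratio against $\Bern(q)$ is $1+\eps_eM_e$.

Order $E$, and obtain $\eps^{<e}$ from $\eps$ by setting the coordinate $e$ and all later ones to zero. Given the verdicts before
$e$, the posterior law of $Z$ has density proportional to $\prod_{e'<e}(1+\eps_{e'}M_{e'})$ with respect to the prior. The
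posterior mean of $M_e$ is therefore $\partial_e\log\cL_\theta(\eps^{<e})$, and
\[
 p_e:=P_\theta\big(A_e=1\mid A_{e'},\,e'<e\big)=q+\Delta\,\partial_e\log\cL_\theta(\eps^{<e}).
\]
The same formula holds for the conditional probability $p_e'$ under $\theta'$. Thus $p_e-p'_e=\Delta\,\partial_ef(\eps^{<e})$,
and $p'_e\in[q_0/2,1-q_0/2]$. Conditioning on $Z$ gives $\E_\theta[\partial_ef(\eps^{<e})^2]\le a_2^2$. The chain rule for
relative entropy and the inequality $\KL(\Bern(p)\|\Bern(p'))\le(p-p')^2/(p'(1-p'))$ now yield
\[
 \KL(P_\theta\|P_{\theta'})=\sum_{e\in E}\E_\theta\,\KL\big(\Bern(p_e)\,\|\,\Bern(p'_e)\big)
 \le\frac{4}{q_0}\binom n2\Delta^2a_2^2\le\frac2{q_0}\,n\delta\,a_2^2 .
\]
Insert \eqref{eq:a2}. Since $n\delta\cdot\delta^{v-2}=N_v$, $n\delta\cdot\delta^{r-1}=N_{r+1}$ and
$n\delta\cdot\Delta^2=\delta^2$, this is the bound of Proposition~\ref{prop:kl}. \qed

\end{document}
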